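# PERIODS OF LOG-RIEMANN SURFACES OF INFINITE TYPE

Claude

*Autonomous unpublished manuscript*

**Table of contents.**

Introduction.

I. Geometric theory of tracts: I.1) Tracts. I.2) The doubled domain.

II. Analytic theory of tracts: II.1) Moments and Cauchy transforms. II.2) The nearest branch. II.3) A Schwarz lemma. II.4) Proof of the comparison theorem.

III. Algebraic theory: III.1) Chains and periods. III.2) Proofs of the main theorems. III.3) Counter-examples.

Bibliography.

## INTRODUCTION

### Historical motivation.

A log-Riemann surface is a Riemann surface $\mathcal S$ with a local biholomorphism $\pi:\mathcal S\to\mathbb C$ whose completion $\mathcal S^*$ for the metric $|d\pi|$ adds only a discrete set. The added points are the ramification points, of finite or infinite order. Adding only the finite ones gives a Riemann surface $\mathcal S^\times$.

Biswas and Pérez-Marco [Bi-PM1] set out to recover the points of $\mathcal S^*$ from a ring of transcendental functions, as Dedekind and Weber did for algebraic curves. They treat the surfaces uniformized by $\int e^{P_0}$, with $P_0$ a polynomial of degree $d$. These have $d$ infinite ramification points. The central result of their algebraic theory is that the values at these points of the functions $\int_0^z t^ke^{P_0(t)}dt$, $0\le k<d$, form a matrix with non-zero determinant, the *ramificant*. The resulting ring separates the points of $\mathcal S^*$, and the matrix determines the normalized polynomial $P_0$ ([Bi-PM1], sections III.4.2 and III.4.3; see also [Bi-PM3]).

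The theory has since been extended to surfaces of *finite type*, those with finitely many ramification points and finitely generated fundamental group. Such surfaces are uniformized in [Bi-PM2]. Biswas [Bi] proved that their period pairing is non-degenerate, and I. Biswas and K. Biswas [Bi-Bi] proved a Torelli theorem which uses the whole space of periods. Related results are the duality of Bloch and Esnault [Bl-Es] and the independence of contours for semiclassical weights ([Ma-Ro], [Ber]).

In all these works the integrand solves a differential equation with meromorphic coefficients on a compact surface, so the problem has finite dimension. In general no such equation exists when there are infinitely many ramification points.

### Main results.

We remove the finiteness assumption on the ramification set. Suppose first that $\mathcal S^\times$ is simply connected. Identify it with $\mathbb D_R=\{|z|<R\}$, $0<R\le\infty$, write $\pi=F(z)$, and put
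$$f_k(z)=\int_0^z t^kF'(t)\,dt,\qquad k\ge0 .$$
These functions have Stolz limits at the infinite ramification points. Thus every $w\in\mathcal S^*$ has a *row* $\Omega(w)=(f_k(w))_{k\ge0}$.

**Theorem A.** *Let $\mathcal S$ be any log-Riemann surface with $\mathcal S^\times$ simply connected, parabolic or hyperbolic.*

*(i) The rows $\Omega(w)$, $w\in\mathcal S^*\setminus\{0\}$, are linearly independent. In particular the $f_k$ separate the points of $\mathcal S^*$.*

*(ii) The row of a single infinite ramification point $w^*$ determines $R$, $F'$ and $w^*$ among all such uniformized surfaces. The radius is $R=\limsup_k|f_k(w^*)|^{1/k}$.*

No condition is imposed on the growth of $F$ or on the number or position of the ramification points.

When $M=\mathcal S^\times$ has finitely generated fundamental group, polynomials are replaced by the ring $\mathcal O$ of meromorphic functions on a compactification of $M$ with poles allowed at one point for each end. Rows are replaced by periods along chains that may end at infinite ramification points. The definitions are in III.1.

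**Theorem B.** *Let $M$ be a Riemann surface with finitely generated fundamental group.*

*(i) Let $\Gamma$ be a non-trivial chain on a log-Riemann surface with $\mathcal S^\times=M$. Then $\int_\Gamma Q\,d\pi\ne0$ for some $Q\in\mathcal O$.*

*(ii) Let $\Gamma_1,\Gamma_2$ be non-trivial chains on two log-Riemann surfaces with $\mathcal S_1^\times=\mathcal S_2^\times=M$. If*
$$\int_{\Gamma_1}Q\,d\pi_1=\int_{\Gamma_2}Q\,d\pi_2\qquad\text{for all }Q\in\mathcal O,$$
*then $\pi_2=\lambda\pi_1+b$ for some constants $\lambda\ne0$ and $b$, and $\Gamma_1-\lambda\Gamma_2$ is trivial.*

The examples of III.3 show that discreteness of the ramification set cannot be dropped, and that B(ii) has no analogue for three surfaces. We do not treat infinitely generated fundamental groups. The closed formula for the ramificant and the dimension count of [Bi] remain statements about finite type.

### Description of the article.

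An infinite ramification point gives a half-plane, or tract, embedded in the uniformizing coordinate. The theorems follow from a comparison theorem for two systems of tracts with nearly equal moments. For sectors this is in the spirit of Watson's lemma and of the functions with exponentially small jumps of Malgrange and Ramis [Ma-Ra]. Here the tracts have arbitrary shape, and those of one system may cross those of the other infinitely often.

The two systems are handled differently. In part I we cut the sphere along the first system and spread it into a simply connected surface containing each tract twice. A length-area argument, as in Ahlfors' proof of the Denjoy conjecture (see [Ne]), bounds hyperbolic distances there.

In part II we prove a Schwarz lemma for the distance from a holomorphic function to the nearest branch of the Cauchy transform of the second system. It was suggested by the work of Eremenko and Sodin [Er-So] on minima of subharmonic functions. Combining the two parts turns fast approximation into exact equality, as in Gonchar's quasi-analytic continuation [Go]. Part III deduces Theorems A and B.

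## I. Geometric theory of tracts.

We write $\mathbb H=\{\operatorname{Re}\zeta>0\}$, $\mathbb D=\mathbb D_1$, and $D(\zeta,r)$ for an open disc. Hyperbolic metrics have curvature $-1$. The letter $C$ denotes constants that may change from line to line.

### I.1) Tracts.

**Definition I.1.1.** *A tract in $\mathbb D_R$ is a univalent map $\psi:\mathbb H\to\mathbb D_R\setminus\{0\}$ such that $|\psi(\zeta)|\to R$ as $\zeta\to\infty$. Its axis is $\psi([1,\infty))$.*

For $\phi$ univalent on $\mathbb H$ and $r\le\operatorname{Re}\zeta$, Koebe's theorems give
$$\phi(D(\zeta,r))\supset D\big(\phi(\zeta),r|\phi'(\zeta)|/4\big),\qquad |\phi''/\phi'|\le 3/\operatorname{Re}\zeta, \tag{1}$$
and $|\phi'/\phi|\le2/\operatorname{Re}\zeta$ if $\phi$ omits $0$. So in each sector $|\arg\zeta|\le\alpha<\pi/2$, $|\zeta|\ge1/2$, a tract satisfies
$$|\psi(\zeta)|\le C|\zeta|^2,\qquad |(1/\psi)'(\zeta)|\ge|\zeta|^{-3}/C. \tag{2}$$

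**Lemma I.1.2.** *Let $w^*$ be an infinite ramification point. For small $r>0$ there is a conformal map $\psi$ from $\mathbb H$ onto the punctured ball of radius $r$ at $w^*$ with*
$$\pi(\psi(\zeta))=\pi(w^*)+re^{-\zeta}.$$
*As $\zeta\to\infty$, the point $\psi(\zeta)$ leaves every compact subset of $\mathcal S^\times$.*

**Proof.** For some $r_0$, the map $\pi$ is a universal covering from the punctured ball of radius $r_0$ onto a punctured disc ([Bi-PM1], I.2.2). This gives $\psi$ for $r<r_0$. A limit point in $\mathcal S^\times$ of a sequence $\psi(\zeta_n)$ lies in the punctured ball of radius $r_0$, and then $(\zeta_n)$ has a finite limit point. $\diamond$

By decreasing $r$ we can make these balls avoid a given compact subset of $\mathcal S^\times$, and make finitely many of them disjoint. We call $\psi([1,\infty))$ a *ray* ending at $w^*$. The Stolz angles at $w^*$ are the images of horizontal half-strips.

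### I.2) The doubled domain.

Let $\psi_1,\dots,\psi_N$, $N\ge1$, be tracts in $\mathbb D_R$ with disjoint images. Take $R_0<R$ with $|\psi_j(1)|\le R_0$ for all $j$, and put
$$U=\{|z|>R_0\}\cup\{\infty\}.$$
Adjoin to the closed disc of radius $R_0$ the part of each axis preceding its last exit from that disc, and fill in the bounded complementary components. This gives a continuum $K\subset\mathbb D_R$.

The remaining parts of the axes divide the ring domain $\mathbb D_R\setminus K$ into regions $X_1,\dots,X_N$. We number cyclically, so that $X_j$ lies to the left of the $j$-th axis and to the right of the $(j+1)$-th.

Choose $\pi/4<\alpha<\alpha_1<\pi/2$ such that
$$\theta=\frac{\pi}{2\alpha}\cdot\frac{2N}{2N+1}<1 .$$
Fix any $x_0\ge4$ such that $\psi_j(\zeta)\notin K$ for $|\zeta|\ge x_0/2$. For large $\Lambda$ put
$$X=\overline{\mathbb C}\setminus\Big(K\cup\bigcup_j\psi_j\big([1,\Lambda]\cup\overline D(\Lambda,\tfrac14)\big)\Big),\qquad
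\Sigma=\{x_0/2<|\zeta|<\Lambda-1,\ |\arg\zeta|<\alpha_1\}.$$
The set $X$ is a simply connected domain. For each $j$ take two copies $Y_j^\pm$ of $\psi_j(\Sigma)$, and glue $Y_j^\pm$ to $X$ along $\psi_j(\Sigma\cap\{\pm\operatorname{Im}\zeta>0\})$. Thus each bank of each slit is continued across the slit.

The result is the *doubled domain* $Y$. It is a simply connected hyperbolic Riemann surface in which the $2N$ sets $Y_j^\pm$ are disjoint. Its projection $p:Y\to U$ is locally univalent and at most two-to-one. We mark in $X$ the points
$$q_j=\psi_j(x_0e^{i\pi/4}),\qquad y_j=\psi_j(2\Lambda e^{i\pi/4}),$$
both of which belong to $X_j$.

**Proposition I.2.1.** *With $C$ independent of $\Lambda$, the hyperbolic distance of $Y$ satisfies:*

*(i) $d(y_j,q_{j-1})\le\theta\log\Lambda+C$ for every $j$;*

*(ii) $d(\infty,q_j)\le\theta\log\Lambda+\log\log\Lambda+C$ for at least one $j$.*

**Proof.** Form a loop in $X$ as follows. In the $j$-th tract, go out along $\arg\zeta=-\pi/4$ from $|\zeta|=x_0$ to $|\zeta|=2\Lambda$, follow this circle to $y_j$, and return along $\arg\zeta=\pi/4$ to $q_j$. Then pass to the next tract by an arc in $X_j$ independent of $\Lambda$.

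The hyperbolic metric is at most $C|d\zeta|/|\zeta|$ on the radial and circular parts of the loop, and on the parts $x_0\le|\zeta|\le\Lambda/2$, $|\arg\zeta|\le\alpha$ of the $Y_j^\pm$. Indeed, each such point is the centre of a $\zeta$-disc of radius $|\zeta|/C$ embedded in $Y$. So the loop has length $O(\log\Lambda)$. It consists of $2N$ *radial pieces* $x_0\le|\zeta|\le\Lambda/2$, one in each $Y_j^\pm$, joined by arcs of bounded length.

We claim that $\ell=d(y,q_j)\le\theta\log\Lambda+C$ for every $y$ on the radial piece of $Y_j^+$ or of $Y_{j+1}^-$. Map $Y$ conformally onto the strip $|\operatorname{Im}w|<\pi/2$, sending $q_j$ to $0$ and $y$ to $\ell$. Let $v$ be $\operatorname{Re}w$ truncated to $[0,\ell]$. This function is $1$-Lipschitz for the hyperbolic metric and has Dirichlet integral $\pi\ell$.

Consider a sector $r'<|\zeta|<r''$, $|\arg\zeta|<\alpha$ of some $Y_i^\pm$, with $x_0\le r'\le r''\le\Lambda/2$, on which $v$ has Dirichlet integral $E$. The oscillation of $v$ on each circular side is bounded. By Cauchy–Schwarz along a suitable radius, the values on the two sides differ by at most
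$$\sqrt{E\log(r''/r')/(2\alpha)}+C .$$

The loop joins $q_j$ to $y$ in two ways. One passes through a single such sector, and the other through at most $2N$. All these sectors are disjoint. If $E_1,E_2$ are the total Dirichlet integrals over the sectors of the two routes, then $E_1+E_2\le\pi\ell$ and
$$\ell-C\le\sqrt{E_1\log\Lambda/(2\alpha)},\qquad \ell-C\le\sqrt{2NE_2\log\Lambda/(2\alpha)} .$$
For $\ell>C$ this gives $(\ell-C)^2\le\theta\ell\log\Lambda$, which proves the claim.

Statement (i) follows, since $y_j$ is at bounded distance from the radial piece of $Y_j^-$.

The loop avoids $K$ and crosses the first axis exactly once. It therefore winds around $0$, and is not contractible in $Y\setminus\{\infty\}$. If its distance from $\infty$ is $\varrho$, its length is at least $2\pi\sinh\varrho$. Hence $\varrho\le\log\log\Lambda+C$, and the claim gives (ii). $\diamond$

## II. Analytic theory of tracts.

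### II.1) Moments and Cauchy transforms.

**Definition II.1.1.** *A system is a finite, possibly empty, family $(\psi_j,c_j)$ of tracts in $\mathbb D_R$ with disjoint images and non-zero coefficients $c_j$. Its moments and its Cauchy transform are*
$$u_k=\sum_jc_j\int_1^\infty\psi_j(x)^k\psi_j'(x)e^{-x}dx,\qquad
A(z)=\frac1{2\pi i}\sum_jc_j\int_1^\infty\frac{\psi_j'(x)e^{-x}}{\psi_j(x)-z}\,dx .$$

The aim of this part is the following result.

**Theorem II.1.2 (Comparison theorem).** *Let $(\psi_j,c_j)$ and $(\tilde\psi_i,\tilde c_i)$ be two systems in $\mathbb D_R$, the first non-empty. Assume that their moments satisfy*
$$\limsup_k|u_k-\tilde u_k|^{1/k}<R .$$
*Then for every $j$ and every large $x$ there are an index $i$ and $\zeta\in\mathbb H$ such that*
$$\psi_j(x)=\tilde\psi_i(\zeta),\qquad c_je^{-x}=\pm\tilde c_ie^{-\zeta}.$$
*In particular the second system is non-empty.*

We begin with an estimate which is uniform up to the axis.

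**Lemma II.1.3.** *Let $\psi$ be a tract, $T\ge1$, $n\ge0$, and $z\notin\psi([T,\infty)\cup\overline D(T,\frac14))$. Then, with $C$ depending only on $\psi$,*
$$\Big|\int_T^\infty\frac{\psi(x)^n\psi'(x)e^{-x}}{\psi(x)-z}\,dx\Big|\le C^{n+1}\int_T^\infty x^{2n}e^{-x}dx .$$

**Proof.** If $z=\psi(\zeta_0)$ and $D(\zeta_0,\frac14)$ meets $[T,\infty)$, the intersection is a chord. Replace it by the shorter arc of the circle, which does not change the integral. On the resulting path $z\notin\psi(D(\zeta,\frac14))$, so $|\psi'/(\psi-z)|\le16$ by (1). Now use (2). $\diamond$

For the rest of part II we fix two systems as in the theorem, with Cauchy transforms $A$ and $\tilde A$, and put
$$B(z)=\tilde A(z)-\frac1{2\pi i}\sum_{k\ge0}(u_k-\tilde u_k)z^{-k-1}.$$
The series converges outside a compact subset of $\mathbb D_R$. Let $A^T$ and $B^T$ be obtained by stopping the integrals in $A$ and $\tilde A$ at $x=T$, leaving the series unchanged. Off the axes and the images of $\overline D(T,\frac14)$ of the respective system, the lemma gives
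$$|A-A^T|\le Ce^{-T},\qquad |B-B^T|\le Ce^{-T}. \tag{3}$$

**Lemma II.1.4.** *Off the axes, $A-B\to0$ as $|z|\to R$. If $R<\infty$, then $A=B$ for $|z|>R$. If $R=\infty$, then $|A-B|\le Ce^{-\sqrt{|z|}/C}$ for large $z$.*

**Proof.** We use the identity
$$\frac1{\psi-z}=-\sum_{k<n}\frac{\psi^k}{z^{k+1}}+\frac{\psi^n}{z^n(\psi-z)} .$$
The expansions of $A$ and $B$ in powers of $1/z$ agree. For $R=\infty$, Lemma II.1.3 therefore gives $|A-B|\le C^{n+1}(2n)!\,|z|^{-n}$ for all $n$, outside a fixed disc. Take for $n$ the integer part of a small multiple of $\sqrt{|z|}$.

For $R<\infty$ the expansions converge in $|z|>R$, so $A=B$ there. For each $T$, the function $A^T-B^T$ is holomorphic near $|z|=R$, and is bounded by $Ce^{-T}$ in $|z|>R$ by (3). Using (3) again, we get $\limsup_{|z|\to R}|A-B|\le Ce^{-T}$ for every $T$. $\diamond$

### II.2) The nearest branch.

Take $R_0$ so close to $R$ that the series in $B$ converges on $U$, and that $U$ avoids the images of $\overline D(1,\frac12)$ under all the tracts. On $U$ we use the coordinate $\xi=1/z$. In II.2 and II.3, "axes" refers to the second system.

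Put $V_i=\tilde\psi_i(\{\operatorname{Re}\zeta>1/2\})$, and define $g=\tilde c_ie^{-\zeta}$ on $V_i$. By Plemelj's formula, $B$ has two holomorphic *branches* $B_\pm$ on $V_i\cap U$, with
$$B_\pm=B\ \text{ where }\ \pm\operatorname{Im}\zeta>0,\qquad B_+-B_-=g .$$

**Definition II.2.1.** *For $z\in U$, let $\mathcal B(z)=\{B_+(z),B_-(z)\}$ if $z$ lies in some $V_i$, and $\mathcal B(z)=\{B(z)\}$ otherwise.*

Put $\delta_0=\frac16\min|\tilde c_i|$, or $\delta_0=1$ if the second system is empty. Where $\operatorname{Re}\zeta\le1$ we have $|g|>2\delta_0$. Hence:
$$\text{if }\operatorname{Re}\zeta\le1\text{ and }|a-B|\le\delta_0,\text{ then }B\text{ is the unique branch nearest to }a. \tag{4}$$
For a continuous function $a$, bounds for $|a-B|$ off the axes give bounds for $\operatorname{dist}(a,\mathcal B)$ on the axes, by taking one-sided limits.

The next lemma plays the role of the maximum principle for $\log\operatorname{dist}(a,\mathcal B)$.

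**Lemma II.2.2.** *For $0<\kappa\le1/2$ there is $s_0\ge4$, depending only on $\kappa$ and the second system, with the following property. Let $s\ge s_0$, and let $a,P$ be holomorphic on a disc $\Delta=\{|\xi-\xi_0|<r\}\subset U$. Assume that $|a-B|\le\delta_0$ off the axes, $P(\xi_0)=s$, and $|P-s|\le s/2$. Put*
$$m=\operatorname{dist}(a,\mathcal B),\qquad b=\operatorname{Re}P+\kappa s|\xi-\xi_0|^2/r^2 .$$
*If $m\le e^{-b}$ on $\Delta$, then $m(\xi_0)\le e^{-s-1}$.*

**Proof.** By an affine change of $\xi$ we take $\Delta=\mathbb D$. Write $\phi_i:\mathbb H\to\mathbb C$ for $\tilde\psi_i$ in this coordinate. We have $s/2\le b\le2s$, and $|\nabla b|\le2s$ for $|\xi|\le1/2$. Let $\rho>0$ be a small absolute constant, fixed in the second case below. We show that $e^sm(0)\to0$ uniformly as $s\to\infty$.

*First case: for some $\phi=\phi_i$ there is $\zeta_1=x+iy$ with $1\le x\le4s$, $|\phi(\zeta_1)|<\rho$ and $x|\phi'(\zeta_1)|\ge16\rho$.*

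By (1), $D(0,\rho)\subset\phi(D(\zeta_1,x/2))\subset V_i$. On $D(0,\rho)$ put
$$E_\pm=(a-B_\pm)e^P,\qquad J=E_--E_+=\tilde c_ie^{P-\zeta}.$$
Then $\min|E_\pm|\le e^{-\kappa s|\xi|^2}$. Since $|\zeta-\zeta_1|\le2s$, Cauchy's estimate gives $|J'/J|\le\mu:=10s/\rho$ for $|\xi|\le3\rho/4$. The function
$$W=E_\pm'-(J'/J)E_\pm$$
does not depend on the sign.

Put $\eta=e^{-\kappa s\rho^2/16}$, and consider a disc of radius $1/\mu$ centred on $|\xi|=\rho/2$. On it $\min|E_\pm|\le\eta$. If $|J|>2\eta$ throughout, connectedness shows that one of $|E_\pm|$ is at most $\eta$ throughout. Otherwise $|J|\le2e^2\eta$ throughout, and both are at most $16\eta$. In either event $|W|\le32\mu\eta$ at the centre. By the maximum principle this bound holds for all $|\xi|\le\rho/2$.

Put $\rho'=\kappa\rho^3/320$, so that $e^{\mu\rho'}=\eta^{-1/2}$. Choose $\xi_1$ with $|\xi_1|=\rho'$ and $|J(\xi_1)|\ge|J(0)|$. Then choose $E\in\{E_+,E_-\}$ with $|E(\xi_1)|\le e^{-\kappa s\rho'^2}$. Integrating $(E/J)'=W/J$ from $0$ to $\xi_1$ gives
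$$e^sm(0)\le|E(0)|\le e^{-\kappa s\rho'^2}+32\mu\rho'\eta^{1/2},$$
which tends to $0$.

*Second case: there is no such point.*

Let $\zeta_1=x+iy$ satisfy $1\le x\le4s$ and $|\phi(\zeta_1)|<\rho$, for some $\phi=\phi_i$. We claim that
$$|y|>1/4,\qquad |a-B|\le3e^{-b}\ \text{ at }\phi(\zeta_1). \tag{5}$$

Put $x'=\min(x,s/4)$, so that $1\le x'\le x\le16x'$. By (1), on the rectangle $x'\le\operatorname{Re}\zeta\le x$, $|\operatorname{Im}\zeta-y|\le x'/2$ we have
$$|\phi'|\le C_0\rho/x,\qquad|\phi|\le C_0\rho,$$
with an absolute constant $C_0\ge1$. We fix $\rho=e^{-9\pi}/C_0$.

For each sign there is $y_\pm$ with $x'/4<\pm(y_\pm-y)<x'/2$ such that $\phi$ maps the segment $[1,x']+iy_\pm$ into $\Delta$. This is clear if $x'=1$. If $x'>1$, these segments form a family of modulus at least $1/4$, whereas the curves joining $|\xi|\le C_0\rho$ to $|\xi|\ge1$ have modulus $2/9$.

Join the two segments by the vertical segment on $\operatorname{Re}\zeta=x'$. On the resulting connected set, for large $s$,
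$$|g|\ge|\tilde c_i|e^{-s/4}>2e^{-s/2}\ge2m .$$
The nearest branch is therefore unique, and is the same at all points of this set. By (4), its sign at $1+iy_\pm$ is the sign of $y_\pm$. Hence $y_+$ and $y_-$ have the same sign. It follows that $|y|>1/4$, and that $B$ is the nearest branch at $x'+iy$. This proves (5) when $x=x'$.

If $x>x'$, the derivative of $b\circ\phi$ along $[x',x]+iy$ is at most $2sC_0\rho/x\le8C_0\rho<1$. So $|g|e^b$ decreases along this segment. If $|g|e^b>2$ at $\zeta_1$, the same holds on the whole segment, and $B$ remains the nearest branch. Otherwise $|a-B|\le m+|g|\le3e^{-b}$ at $\zeta_1$. This proves (5).

At points with $\operatorname{Re}\zeta>4s$ we have $|g|\le e^{-b}$ for large $s$. At points with $\operatorname{Re}\zeta<1$, or outside the tracts, we have $|a-B|=m$. Thus $|a-B|\le3e^{-b}$ on $D(0,\rho)$ off the axes.

By (5), the disc $D(0,\rho)$ avoids every set $\phi_i([1,4s]\cup\overline D(3s,\frac14))$. Hence $E=(a-B^{3s})e^P$ is holomorphic on it, and by (3)
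$$|E|\le3e^{-\kappa s|\xi|^2}+Ce^{-3s/2}.$$
The maximum principle and (3) give $e^sm(0)\le3e^{-\kappa s\rho^2}+Ce^{-3s/2}$, which tends to $0$. $\diamond$

### II.3) A Schwarz lemma.

We need a known fact from the theory of linearly invariant families [Po]. We include the usual rescaling proof.

**Lemma II.3.1.** *There is an absolute constant $r_1\in(0,1)$ such that every locally univalent, at most two-to-one holomorphic function $f$ on $\mathbb D$ satisfies $|f'/f'(0)-1|\le1/2$ for $|t|\le r_1$.*

**Proof.** It suffices to bound $(1-|t|)|f''/f'|$ uniformly, and we may assume $f$ is locally univalent near $\overline{\mathbb D}$. Suppose that for a sequence $f_n$ this quantity has maximum $\mu_n\to\infty$, attained at $t_n$. Put $\epsilon_n=(1-|t_n|)/\mu_n$ and
$$G_n(w)=\frac{f_n(t_n+\epsilon_nw)-f_n(t_n)}{\epsilon_nf_n'(t_n)} .$$
Then $|G_n''/G_n'|\le(1-|w|/\mu_n)^{-1}$ for $|w|<\mu_n$, with equality at $0$. A subsequence converges to a locally univalent entire function which is at most two-to-one, hence affine. This contradicts $|G_n''(0)|=1$. $\diamond$

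**Proposition II.3.2 (Schwarz lemma for the nearest branch).** *Let $0<\varepsilon<1$ and $\beta(t)=(|t|^{-\varepsilon}-1)^{1+\varepsilon}$. There is $\delta\in(0,\delta_0]$, depending only on $\varepsilon$ and the second system, with the following property.*

*Let $p:\mathbb D\to U$ be holomorphic, locally univalent and at most two-to-one. Let $a$ be holomorphic on $\mathbb D$, with $|a-B\circ p|\le\delta$ off the preimage of the axes. Put $m(t)=\operatorname{dist}(a(t),\mathcal B(p(t)))$. If $m\le e^{-s_*}$ for $|t|\le r$, where $s_*>0$ and $0<r<1$, then*
$$m(t)\le\exp\big(-s_*\beta(t)/\beta(r/2)\big),\qquad r/2\le|t|<1 .$$

**Proof.** Put $\kappa_0=\varepsilon^3/800$ and $\kappa=\kappa_0r_1^2/9$. With $s_0$ given by Lemma II.2.2, take $\delta=\min(\delta_0,e^{-s_0-1})$.

Let $\nu$ be the largest number in $[0,s_*/\beta(r/2)]$ such that $m\le e^{-\nu\beta}$ for $r/2\le|t|<1$. We prove that
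$$m(t_0)\le e^{-\nu\beta(t_0)-1},\qquad r\le|t_0|<1. \tag{6}$$
Since $\beta$ is bounded there and $m\le e^{-s_*}$ for $|t|\le r$, this forces $\nu=s_*/\beta(r/2)$.

Put $s=\nu\beta(t_0)$. If $s<s_0$, then (6) follows from $m\le\delta$. Assume $s\ge s_0$. Regard $\beta$ as a function of $\sigma=\log(1/|t|)$, and put $l=(1-e^{-\varepsilon\sigma})/\varepsilon$. Then
$$0<l'\le1,\qquad \beta'/\beta=(1+\varepsilon)/l,\qquad\beta''/\beta\ge\varepsilon/l^2 .$$

Let $\sigma_0,l_0,\beta_0$ be the values at $t_0$, and put $h=\varepsilon l_0/10\le\min(1,\sigma_0)/10$. The map $t=t_0e^{-h\tau}$ embeds $|\tau|<1$ into $r/2<|t|<1$. On this disc $0.9\,l_0\le l\le1.1\,l_0$ and $\beta\ge0.8\,\beta_0$, so $h^2\beta''\ge\varepsilon^3\beta_0/200$. Taylor's formula and the identity $2(\operatorname{Re}\tau)^2=|\tau|^2+\operatorname{Re}\tau^2$ give
$$\nu\beta\ge\operatorname{Re}P+\kappa_0s|\tau|^2,\qquad P=s\Big(1+\frac{\varepsilon(1+\varepsilon)}{10}\tau+\kappa_0\tau^2\Big).$$
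Note that $|P-s|\le s/2$.

Apply Lemma II.3.1 to $\xi(\tau)=1/p(t_0e^{-h\tau})$. This map has an inverse branch on the disc of centre $\xi(0)$ and radius $r_2=r_1|\xi'(0)|/2$, and there $|\tau|\ge r_1|\xi-\xi(0)|/(3r_2)$. Lemma II.2.2, applied on this disc, gives (6). $\diamond$

### II.4) Proof of the comparison theorem.

We apply I.2 to the first system, choosing the constants in the following order. The number $\theta<1$ depends only on $N$. Take $\theta'\in(\theta,1)$ and $\varepsilon>0$ with
$$(\theta'+3\varepsilon)(1+\varepsilon)<1 .$$
Take $\delta$ from Proposition II.3.2. By Lemma II.1.4, take $R_0$ as in II.2 and such that $|A-B|\le\delta/3$ on $U$ off the axes of the two systems. Take $x_0$ so large that also $|c_je^{-\zeta}|\le\delta/3$ on $\Sigma$. Finally let $\Lambda\to\infty$.

The function $A^\Lambda$ on $X$ extends to a holomorphic function $a$ on $Y$, equal to $A^\Lambda\pm c_je^{-\zeta}$ on the added half of $Y_j^\pm$. By (3), for large $\Lambda$ we have $|a-B\circ p|\le\delta$ off the preimage of the axes of the second system. Put $m=\operatorname{dist}(a,\mathcal B\circ p)$.

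Call the region $X_j$ *good* if $A(z)\in\mathcal B(z)$ for all $z\in X_j$. The set where this relation holds is locally the zero set of a holomorphic function. In $V_i$ the function is $(A-B_+)(A-B_-)$. Outside the sets $\tilde\psi_i(\{\operatorname{Re}\zeta\ge1\})$, which are closed in $\mathbb D_R$, it is $A-B$, by (4). So $X_j$ is good as soon as the relation holds near $q_j$.

**Lemma II.4.1.** *Suppose that for arbitrarily large $\Lambda$ there is a conformal map $t:Y\to\mathbb D$, vanishing at a point $y$, such that*
$$d(y,q_j)\le\theta\log\Lambda+\log\log\Lambda+C,\qquad m\le e^{-\Lambda/2}\ \text{ for }|t|\le\Lambda^{-3}.$$
*Then $X_j$ is good.*

**Proof.** A small fixed disc around $q_j$ has bounded hyperbolic diameter in $Y$. So $1-|t|\ge\Lambda^{-\theta'}$ on it for large $\Lambda$, and $\beta(t)\ge(\varepsilon\Lambda^{-\theta'})^{1+\varepsilon}$. Also $\beta(\Lambda^{-3}/2)\le(2\Lambda^3)^{\varepsilon(1+\varepsilon)}$. On this disc Proposition II.3.2 gives
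$$-\log m\ge\Lambda^{1-(\theta'+3\varepsilon)(1+\varepsilon)}/C\longrightarrow\infty .$$
There $a=A^\Lambda\to A$, so $A\in\mathcal B$. $\diamond$

*Some region is good.* Take $y=\infty$. By the classical Schwarz lemma, $|p|\ge R_0\Lambda^3$ for $|t|\le\Lambda^{-3}$. By (2) these points lie in $X$. Lemma II.1.4 and (3) give $m\le Ce^{-\Lambda}$ there. Proposition I.2.1(ii) holds with one and the same $j$ for arbitrarily large $\Lambda$, so the lemma applies.

*If $X_j$ is good, so is $X_{j-1}$.* Take $y=y_j$. The set $\psi_j(\overline D(2\Lambda e^{i\pi/4},\Lambda/2))$ lies in $X\cap X_j$, so $m\le Ce^{-\Lambda}$ on it by (3). By (1) and (2), it contains a $\xi$-disc of radius $\Lambda^{-2}/C$ around $y_j$. Schwarz's lemma gives
$$|1/p-1/y_j|\le2|t|/R_0 .$$
Hence, for large $\Lambda$, the connected set $|t|\le\Lambda^{-3}$ lies in this part of $X$. Proposition I.2.1(i) and the lemma show that $X_{j-1}$ is good.

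All regions are therefore good. Let $z=\psi_j(x)$ with $x\ge x_0$. The two boundary values of $A$ at $z$ differ by $c_je^{-x}\ne0$.

If $z$ belonged to no $V_i$, then by (4) we would have $A=B$ on both sides of the axis near $z$. This is impossible, since $B$ is holomorphic near such a point. Thus $z=\tilde\psi_i(\zeta)\in V_i$ for some $i$. By continuity, the two boundary values are $B_+(z)$ and $B_-(z)$ in some order. Hence $c_je^{-x}=\pm\tilde c_ie^{-\zeta}$. $\diamond$

## III. Algebraic theory.

### III.1) Chains and periods.

Let $M=\mathcal S^\times$ have finitely generated fundamental group. It is not compact, since $\pi$ is not constant, and it has finitely many ends. Near each end choose a conformal coordinate $z$ onto an annulus $R'<|z|<R$, $R\le\infty$, in which the end is $|z|\to R$. Gluing in the caps $\{|z|>R'\}\cup\{\infty\}$ gives a compact surface $\widehat M$.

**Definition III.1.1.** *The ring $\mathcal O$ consists of the meromorphic functions on $\widehat M$ with poles only at the points $z=\infty$ of the caps.*

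When all ends are punctures, $\mathcal O$ is the ring of regular functions of the affine curve $M$. For $M=\mathbb D_R$ we use the given coordinate, and $\mathcal O=\mathbb C[z]$.

By Lemma I.1.2, each infinite ramification point gives a tract in the coordinate of one end. For $Q\in\mathcal O$, estimate (2) shows that in horizontal half-strips
$$Q\,d\pi=O(|\zeta|^Ce^{-\operatorname{Re}\zeta})\,d\zeta .$$
So $Q\,d\pi$ is integrable along rays, and its primitives have Stolz limits.

A *chain* is a finite complex linear combination of rays and of compact piecewise smooth paths in $M$. A ray can be replaced, without changing the periods, by a compact path in the punctured ball followed by any other ray with the same end. We identify chains related in this way. Every chain can then be written
$$\Gamma=\Gamma^0+\sum_j n_j\gamma_j,$$
with $\Gamma^0$ compact, $n_j\neq0$, and rays $\gamma_j$ ending at distinct points. We call $\Gamma$ *compact* if the sum is empty. We call it *trivial* if moreover $\Gamma^0$ is a cycle whose class in $H_1(M,\mathbb C)$ is zero.

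**Proposition III.1.2.** *Let $\Gamma_1,\Gamma_2$ be chains on two log-Riemann surfaces with $\mathcal S_1^\times=\mathcal S_2^\times=M$, such that $\int_{\Gamma_1}Q\,d\pi_1=\int_{\Gamma_2}Q\,d\pi_2$ for all $Q\in\mathcal O$. If $\Gamma_1$ is not compact, then neither is $\Gamma_2$, and $\pi_2=\lambda\pi_1+b$ with $\lambda\ne0$.*

*For $M=\mathbb D_R$ it is enough that the periods of $Q=z^k$ differ by $O(L^k)$, for some $L<R$.*

**Proof.** Shorten the rays so that each tract lies in the annulus of one end, and so that the tracts of each chain are disjoint. Fix an end containing a ray of $\Gamma_1$, with coordinate $z$. Choose $L\in(R',R)$ such that $\{|z|\ge L\}$ contains no point of the compact parts and no initial point of a ray. Let $\chi$ be a smooth function with compact support in this cap, equal to $1$ for $|z|\ge L$.

Let $n$ be twice the genus of $\widehat M$. By Serre duality, the line bundle of the divisor $n\cdot\infty$ has vanishing $H^1$. So the $\bar\partial$-equation in this bundle is solvable with a bound in the supremum norm. Solve $\bar\partial\eta_k=z^k\bar\partial\chi$ in this way. Then
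$$Q_k=\chi z^k-\eta_k\in\mathcal O,$$
with $|\eta_k|\le CL^k(1+|z|)^n$ on the cap and $|\eta_k|\le CL^k$ elsewhere. For $M=\mathbb D_R$ take simply $Q_k=z^k$.

Up to $O(L^k)$, the period of $Q_k$ along $\Gamma_1$ is thus $\sum n_j\int_{\gamma_j}z^kd\pi_1$, the sum running over the rays in the chosen end. On their tracts $\pi_1=\pi_1(w_j^*)+r_je^{-\zeta}$. Integration by parts gives
$$\int_{\Gamma_1}Q_k\,d\pi_1=-k\,u_{k-1}+O(L^k),$$
where $u_k$ are the moments of the system $(\psi_j,n_jr_j)$. The same computation applies to $\Gamma_2$. Hence $u_k-\tilde u_k=O(L^k)$.

By Theorem II.1.2, the chain $\Gamma_2$ has a ray in this end. Moreover, for some $i,j$ and some sign,
$$n_j\big(\pi_1-\pi_1(w_j^*)\big)=\pm\tilde n_i\big(\pi_2-\pi_2(\tilde w_i^*)\big)$$
at uncountably many points of $M$. This identity therefore holds on all of $M$. $\diamond$

### III.2) Proofs of the main theorems.

Compact chains are handled by three classical theorems.

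(a) *Runge's theorem* ([Be-St], [Ro]). Let $K'$ be a proper compact subset of a compact Riemann surface, and choose a point in each complementary component. Every function holomorphic near $K'$ is a uniform limit on $K'$ of meromorphic functions with poles only at those points. In particular $\mathcal O$ is dense among the holomorphic functions on $M$.

(b) *Interpolation* ([Fo], §26). On an open Riemann surface, arbitrary finite jets can be prescribed for a holomorphic function on a closed discrete set.

(c) *The Behnke–Stein theorem* ([Fo], §28). On an open Riemann surface, every class in $H^1(M,\mathbb C)$ is represented by a holomorphic form.

**Lemma III.2.1.** *Let $\omega\not\equiv0$ be a holomorphic form on $M$. A compact chain $\Gamma$ such that $\int_\Gamma Q\omega=0$ for all $Q\in\mathcal O$ is trivial.*

**Proof.** By (a), the hypothesis holds for all holomorphic $Q$. Let $\omega_1$ be a holomorphic form. By (b), there is a holomorphic function $G$ such that $\omega_1-dG$ is divisible by $\omega$, and the values of $G$ on the support of $\partial\Gamma$ can be chosen freely. Then
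$$\int_\Gamma\omega_1=G(\partial\Gamma).$$
Taking $\omega_1=0$ shows that $\partial\Gamma=0$. Hence $\int_\Gamma\omega_1=0$ for every $\omega_1$, and (c) concludes. $\diamond$

**Proof of Theorem B.** (i) Suppose that all periods of $\Gamma$ vanish. Proposition III.1.2 with $\Gamma_2=0$ shows that $\Gamma$ is compact. By Lemma III.2.1 it is trivial.

(ii) We first show that $\pi_2=\lambda\pi_1+b$. If one of the chains is not compact, this is Proposition III.1.2. If both are compact, we integrate by parts as in [Bi-Bi]. By (a), the periods agree for all holomorphic $Q$.

Put $q=d\pi_2/d\pi_1$. Choose a holomorphic function $G_0\not\equiv0$ which vanishes on the supports of $\partial\Gamma_1$ and $\partial\Gamma_2$, and which vanishes at each zero of $d\pi_1$ to higher order than $d\pi_1$. Let $G=QG_0$ with $Q\in\mathcal O$. Then $dG/d\pi_1$, $qG$ and $G_0\,dq$ are holomorphic, and $qG$ vanishes on the support of $\partial\Gamma_2$. Therefore
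$$0=\int_{\Gamma_1}dG=\int_{\Gamma_2}q\,dG=-\int_{\Gamma_2}Q\,G_0\,dq .$$
Since $\Gamma_2$ is non-trivial, Lemma III.2.1 gives $dq=0$.

Thus $\pi_2=\lambda\pi_1+b$ in all cases, and the two surfaces have the same completion and the same rays. All periods of $\Gamma_1-\lambda\Gamma_2$ for $\pi_1$ vanish, so this chain is trivial by (i). $\diamond$

**Proof of Theorem A.** (i) Given a finite relation $\sum n_w\Omega(w)=0$, let $\Gamma$ be the same linear combination of paths from $0$ to the points $w$. By Theorem B(i), $\Gamma$ is trivial. So $n_w=0$ at infinite ramification points, and $\partial\Gamma=0$ gives $n_w=0$ at the other points $w\ne0$.

(ii) Clearly $\limsup|f_k(w^*)|^{1/k}\le R$. The last assertion of Proposition III.1.2, with $\Gamma_2=0$, excludes strict inequality.

If two surfaces have infinite ramification points $w_1^*,w_2^*$ with the same row, they therefore have the same radius. Apply Theorem B(ii) to paths $\Gamma_1,\Gamma_2$ from $0$ to these points. We get $F_2'=\lambda F_1'$, with $\Gamma_1-\lambda\Gamma_2$ trivial. The two rays must cancel, so $w_1^*=w_2^*$ and $\lambda=1$. $\diamond$

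**Corollary III.2.2.** *Let $\mathcal S^\times$ be simply connected. Linear combinations of $1,f_0,f_1,\dots$ take arbitrary values on any finite subset of $\mathcal S^*$. Evaluation embeds $\mathcal S^*$ into the set of maximal ideals of $\mathbb C[f_0,f_1,\dots]$.*

**Proof.** The first assertion follows from Theorem A(i) and $\Omega(0)=0$. Evaluation at a point is a homomorphism onto $\mathbb C$, and by the first assertion distinct points give distinct kernels. $\diamond$

**Remark.** Let $F'=e^{P_0}$ with $\deg P_0=d$. By [Bi-PM1], Theorem III.1.5.1, the restriction of each $f_k$ to the $d$ infinite ramification points is a linear combination of those of $f_0,\dots,f_{d-1}$. Theorem A(i) then gives the non-vanishing of the ramificant.

### III.3) Counter-examples.

**1. The ramification set must be discrete.** Let $\varphi\ge0$ be a smooth, even, non-zero function supported in $1\le|t|\le2$, and put
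$$F(z)=\int_{\mathbb R}\varphi(t)e^{itz}dt .$$
On the real axis $F$ is a Schwartz function. So the two ends of this axis define points of the completion of $\mathbb C$ for $|dF|$.

These two points are distinct. Indeed, $F$ tends to $0$ at both, while every path between them crosses the imaginary axis, where $F\ge F(0)>0$.

Since $\varphi$ vanishes near $0$, we have $\int_{\mathbb R}x^kF'(x)\,dx=0$ for all $k$. Thus every $f_k$ has the same limit at both ends, and separation fails. The vanishing of these moments also forces the real odd function $F'$ to change sign infinitely often. Both points are therefore limits of finite ramification points.

**2. Theorem B(ii) does not extend to three surfaces.** Each of the functions
$$e^{-z},\qquad e^{-2z},\qquad e^{-z}+e^{-2z}$$
defines a log-Riemann surface with $\mathcal S^\times=\mathbb C$ and an infinite ramification point at the end of the positive axis. No two of these functions are affinely related. Nevertheless the third row is the sum of the first two.
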